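\documentclass[11pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\IM}{\mathit{IM}}

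\begin{document}
\begin{center}
{\Large\textbf{Dyadically Badly Approximable Numbers\\[1ex]
and Maps of Constant Slope}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of Nilsson's theorem on the Hausdorff dimension
$\phi(c)$ of $F(c)=\{x\in\mathbb{S}:\|2^nx\|\geq c,\ n\geq0\}$. We show
directly that $\phi(c)=\log_2\lambda>0$ precisely when the binary expansion
of $c$ lies between the least and the greatest itinerary of $-1$ under
$p\mapsto\lambda p-\operatorname{sgn}p$. From this we obtain the continuity
and self-similarity of $\phi$, the Thue--Morse threshold, the complete list
of intervals of constancy, and the measure and dimension of their
complement. The only tool from dimension theory is the behaviour of
dimension under H\"older maps.
\end{abstract}

\noindent AMS Mathematics Subject Classification: 11J83, 37E05, 68R15

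\section{Introduction}

Put a small ball around each point of a dense sequence in a metric space.
A basic question of diophantine approximation is how many points lie in only
finitely many of the balls. Centres $m/n$ and radii $c/n^2$ lead to the
classical badly approximable numbers, and to continued fractions. Here the
centres are the dyadic rationals $m/2^n$ on the circle
$\mathbb{S}=\mathbb{R}/\mathbb{Z}$, and the radii are $c/2^n$. Up to a
countable set, the badly approximable numbers then form the union of the
iterated preimages, under doubling, of
\[
F(c)=\{x\in\mathbb{S}:\|2^nx\|\geq c\text{ for all }n\geq0\},
\]
where $\|\cdot\|$ is the distance to the nearest integer. Their dimension
is therefore $\phi(c)=\dim_HF(c)$.

Nilsson \cite{nilsson} described the graph of $\phi$ completely. The function
is continuous and self-similar, and it vanishes exactly for $c\geq1-2\tau$,
where $\tau$ is the Thue--Morse constant. Its other maximal intervals of
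constancy are indexed by certain words, called minimal. The parameters outside
these intervals form a null set, whose part to the right of $c$ has dimension
$\phi(c)$.

We prove all of these statements, in the form given in
Section~\ref{sec:results}. The idea is to fix the value $\log_2\lambda$ and
look for the parameters at which it is taken. Reading binary digits in base
$\lambda$ maps $F(c)$ onto a set containing an interval when $c$ is small, and
is bi-H\"older when $c$ is large. The parameters in between form the level
set. The one estimate needed to separate the level sets comes from grouping
the terms of a sum in pairs.

\subsection{Symbolic Dynamics}

Let $\Sigma=\{0,1\}^{\mathbb{N}}$, with the lexicographic order and the left
shift $\sigma$. Its elements $\bx=x_1x_2\ldots$ are called sequences, and
finite strings are called words. We use the following notation.
\begin{itemize}
\item $|\bu|$ is the length of the word $\bu$, and $\bu^\infty=\bu\bu\bu\ldots$.
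\item $\bx^*$ is obtained from a word or sequence $\bx$ by exchanging $0$ and
$1$. This operation reverses the order.
\item $d(\bx,\bz)=2^{-N}$, where $N$ is the first place at which $\bx$ and
$\bz$ differ.
\item For a word $\bs=\bu1$ we put $e(\bs)=\bu(0\bu^*)^\infty$ and
\begin{equation}\label{eq:J}
J(\bs)=[e(\bs),\bs^\infty]=[\bu(0\bu^*)^\infty,\ \bu(1\bu)^\infty].
\end{equation}
\end{itemize}

For $\bc\in\Sigma$ let
\[
F(\bc)=\{\bx\in\Sigma:\bc\leq\sigma^n\bx\leq\bc^*\text{ for all }n\geq0\},
\qquad \phi(\bc)=\dim_HF(\bc).
\]
The set $F(\bc)$ is compact and invariant under $\sigma$ and $*$, and $\phi$
is non-increasing. If $\bc$ is any binary expansion of $c$, then $F(\bc)$ and
$F(c)$ correspond under binary expansion, except possibly at dyadic rationals.

These sets have been studied from two sides. On the combinatorial side,
Allouche and Cosnard \cite{ac} found their self-similar structure and the role
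of the Thue--Morse sequence. The threshold for positive dimension is due to
Moreira (see \cite{nilsson}), and continuity to Labarca and Moreira \cite{lm}.
Nilsson obtains the intervals of constancy from approximation by minimal
words, a mixing theorem and the Perron--Frobenius theorem. Alcaraz Barrera
\cite{ab} and Alcaraz Barrera, Baker and Kong \cite{abk} also work through
transitivity, the latter for larger alphabets. Allaart \cite{allaart}
streamlined their proof. It still compares transitive subshifts of finite
type, while continuity \cite{ak} and the dimension of the exceptional set
\cite{kkll} are separate arguments.

On the dynamical side, the use of a model of constant slope goes back to Parry
\cite{parry66} and to Milnor and Thurston \cite{mt}. In the language of
unimodal maps, the intervals of constancy appear in Douady \cite{douady}, and
the dimension of the exceptional set in Tiozzo \cite{tiozzo15}. For Lorenz maps
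see Glendinning and Hall \cite{gh}, Barnsley, Steiner and Vince \cite{bsv},
and Sun and Li \cite{sl}. Lu, Steiner and Zou \cite{lsz} use, as we do, the
alternative between a separated and a surjective projection. These works are
the closest to ours, and Theorem~\ref{thm:level} below is in substance known
from kneading theory. There the entropy is found from a zero of the kneading
determinant, and the intervals of constancy from renormalisations of all
periods.

What we offer is a direct proof. It needs no entropy, kneading determinant,
transition matrix or transitivity, and it renormalises only with period two.
No result from the papers above is assumed.

\subsection{Dimension}

We use two standard facts, for which see \cite[Chapter 2]{falconer}. First,
Hausdorff dimension on the line can be computed with dyadic intervals. Hence a
subset of $(\Sigma,d)$ has the same dimension as its image in $[0,1]$. In
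particular $\phi(\bc)=\phi(c)$ for each expansion $\bc$ of $c$. The second
fact is immediate from the definition of dimension.

\begin{proposition}\label{prop:holder}
If a map $f$ from a metric space $X$ to a metric space is H\"older with
exponent $\gamma>0$, then $\dim_HX\geq\gamma\dim_Hf(X)$.
\end{proposition}

\section{Fundamental Properties}

Throughout, $1<\lambda\leq2$. Put
\[
\pi_\lambda(\bx)=\sum_{n\geq1}(2x_n-1)\lambda^{-n}.
\]
Then $\pi_\lambda(\bx^*)=-\pi_\lambda(\bx)$. If $\bx$ and $\bz$ agree in the
first $n$ places, then
\begin{equation}\label{eq:expand}
\pi_\lambda(\sigma^n\bx)-\pi_\lambda(\sigma^n\bz)
=\lambda^n\big(\pi_\lambda(\bx)-\pi_\lambda(\bz)\big).
\end{equation}

\begin{definition}
A sequence $\bx$ is a $\lambda$-itinerary of $p_0\in[-1,1]$ if its orbit,
defined by
\[
p_n=\lambda p_{n-1}-(2x_n-1),
\]
stays in $[-1,1]$. The set of all $\lambda$-itineraries is denoted by
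$K_\lambda$, and the set of $\lambda$-itineraries of $-1$ by $E_\lambda$.
\end{definition}

The orbit stays in $[-1,1]$ exactly when every digit obeys the rule
\begin{equation}\label{eq:rule}
x_n=1\ \Rightarrow\ p_{n-1}\geq0,\qquad x_n=0\ \Rightarrow\ p_{n-1}\leq0 .
\end{equation}
So every point of $[-1,1]$ has an itinerary, and there is a choice of digit
only when the orbit is at $0$. Since the orbit is bounded,
$p_n=\pi_\lambda(\sigma^n\bx)$. Thus
\[
K_\lambda=\{\bx:|\pi_\lambda(\sigma^n\bx)|\leq1\text{ for all }n\geq0\},
\qquad E_\lambda=K_\lambda\cap\pi_\lambda^{-1}(-1).
\]
In particular $K_\lambda$ is invariant under $\sigma$ and $*$. As
$\pi_\lambda(\bx)$ is continuous in $(\lambda,\bx)$, we also see that
\begin{equation}\label{eq:closed}
\{(\lambda,\bx):\bx\in E_\lambda\}\ \text{ is closed in }(1,2]\times\Sigma .
\end{equation}

\begin{definition}
Let $\bal_\lambda=\min E_\lambda$, $\bbe_\lambda=\max E_\lambda$ and
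$P_\lambda=[\bal_\lambda,\bbe_\lambda]$. Let $m(\lambda)$ be the least $m$
such that the orbit of $p_0=-1$ has $p_{m-1}=0$, and let $m(\lambda)=\infty$
if there is no such $m$.
\end{definition}

Every element of $E_\lambda$ begins with $00$, since $p_1=1-\lambda<0$. If
$m(\lambda)=\infty$, then $P_\lambda=E_\lambda$ is a single sequence.
Otherwise a word $\bu$ of length $m(\lambda)-1$ leads from $-1$ to $0$, and
$\bu^*$ leads from $1$ to $0$. At $0$ the digit $1$ leads to $-1$ and the
digit $0$ leads to $1$. So $E_\lambda$ consists of $\bu$ followed by arbitrary
concatenations of $1\bu$ and $0\bu^*$. Writing $\bs_\lambda=\bu1$, we get
\begin{equation}\label{eq:PJ}
P_\lambda=J(\bs_\lambda),\qquad |\bs_\lambda|=m(\lambda).
\end{equation}

\begin{example}
For $\lambda=2$ the point $-1$ is fixed, so $P_2=\{0^\infty\}$. For the golden
ratio we have $p_2=1+\lambda-\lambda^2=0$. Hence $\bs_\lambda=001$ and
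$P_\lambda=[000(110)^\infty,(001)^\infty]$, which is the real interval
$[\frac3{28},\frac17]$.
\end{example}

\begin{lemma}\label{lem:order}
If $\bx,\bz\in K_\lambda$ and $\pi_\lambda(\bx)<\pi_\lambda(\bz)$, then
$\bx<\bz$. Consequently $K_\lambda\subset F(\bal_\lambda)$.
\end{lemma}

\begin{proof}
Let $n+1$ be the first place of difference. By \eqref{eq:expand} we have
$\pi_\lambda(\sigma^n\bx)<\pi_\lambda(\sigma^n\bz)$, so \eqref{eq:rule}
excludes $x_{n+1}=1$, $z_{n+1}=0$. It follows that
$\bal_\lambda=\min K_\lambda$. The inclusion now holds because $K_\lambda$ is
invariant under $\sigma$ and $*$.
\end{proof}

\begin{lemma}\label{lem:bounds}
If $\bc\leq\bal_\lambda$, then $\phi(\bc)\geq\log_2\lambda$. If
$\bc>\bbe_\lambda$, then $\phi(\bc)\leq\log_2\lambda$.
\end{lemma}

\begin{proof}
In the first case $F(\bc)\supset K_\lambda$, so
$\pi_\lambda(F(\bc))\supset[-1,1]$. By \eqref{eq:expand} the map $\pi_\lambda$
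is H\"older with exponent $\log_2\lambda$, and Proposition~\ref{prop:holder}
applies.

In the second case we may assume that $F(\bc)\neq\emptyset$. Let $M$ be the
maximum of $|\pi_\lambda|$ on $F(\bc)$. By symmetry there is $\bx\in F(\bc)$
with $\pi_\lambda(\bx)=-M$. Since $\bx\geq\bc>\bbe_\lambda$, at the first
place $n$ of difference $\bx$ has a $1$ and $\bbe_\lambda$ has a $0$. The
greatest itinerary chooses the digit $1$ whenever its orbit is at $0$, so
$\pi_\lambda(\sigma^{n-1}\bbe_\lambda)<0$. By \eqref{eq:expand},
\[
1-M=\pi_\lambda(\bx)-\pi_\lambda(\bbe_\lambda)
>\lambda^{1-n}\pi_\lambda(\sigma^{n-1}\bx)
=\lambda^{-n}\big(1+\pi_\lambda(\sigma^n\bx)\big)\geq\lambda^{-n}(1-M).
\]
Hence $M<1$. If two sequences in $F(\bc)$ first differ at the place $N$, their
images under $\pi_\lambda$ are therefore at least $2(1-M)\lambda^{-N}$ apart.
So $F(\bc)$ is the image of a subset of $\mathbb{R}$ under a H\"older map with
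exponent $1/\log_2\lambda$, and Proposition~\ref{prop:holder} applies again.
\end{proof}

\section{Kneading Sequences}

The elements of $E_\lambda$ are the kneading sequences of the map
$p\mapsto\lambda p-\operatorname{sgn}p$. In this section we show that they
decrease strictly as $\lambda$ increases.

Let $\theta$ be the substitution $0\mapsto01$, $1\mapsto10$. Its fixed point
$\bt=01101001\ldots$ is the Thue--Morse sequence, and
$\tau=\sum_{n\geq1}t_n2^{-n}=0.412454\ldots$. Define
\[
R(\bx)=0\,\theta(\bx).
\]
The map $R$ is strictly increasing, and $d(R\bx,R\bz)=d(\bx,\bz)^2$. Since
$1R(\bx)=\theta(1\bx)$, it fixes the sequence $\bd=\sigma(\bt^*)$, which is
the binary expansion of $1-2\tau$.

Let $\bu_0$ be the empty word and $\bu_{k+1}=\bu_k0\bu_k^*$. By induction,
\begin{equation}\label{eq:Rk}
\theta^k(1)=1\bu_k,\qquad\theta^k(0)=0\bu_k^*,\qquad
R^k(\bx)=\bu_k\,\theta^k(\bx).
\end{equation}
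Put $\be_k=e(\bu_k1)=R^k(0^\infty)$. These sequences increase strictly, as
$\be_0<\be_1$. They converge to $\bd$, as $\be_k$ and $\bd=R^k(\bd)$ both
begin with $\bu_k$.

The next lemma is the classical period doubling for these maps, see Parry
\cite{parry79}.

\begin{lemma}\label{lem:doubling}
If $\lambda\leq\sqrt2$, then $E_\lambda=R(E_{\lambda^2})$ and
$m(\lambda)=2m(\lambda^2)$.
\end{lemma}

\begin{proof}
Put $r=\lambda-1$, so that $\lambda r<1$. From a point $rq$ with
$0\leq q\leq1$, the digit $1$ leads to $\lambda rq-1<0$. The digit $0$ is then
forced, and leads to $r(\lambda^2q-1)$. The case $-1\leq q\leq0$ is symmetric.
Hence the $\lambda$-itineraries of $rq$ are the images under $\theta$ of the
$\lambda^2$-itineraries of $q$. The orbit of $-1$ starts with the digit $0$
and moves to $-r$, which gives the first claim. Corresponding orbits $(p_n)$
and $(q_n)$ of $-1$, for $\lambda$ and $\lambda^2$, satisfy $p_{2j+1}=rq_j$
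and $p_{2j}\neq0$. This gives the second.
\end{proof}

Write $\lambda_k=2^{1/2^k}$. Since $E_2=\{0^\infty\}$, the lemma shows that
\begin{equation}\label{eq:ek}
P_{\lambda_k}=\{\be_k\}\qquad(k\geq0).
\end{equation}

The following estimate is a finite-difference form of the transversality of
the tent family. That property was proved for slopes at least $\sqrt2$ by
Brucks and Misiurewicz \cite{bm}, and is extended by period doubling in
\cite[Lemma~2.1]{dm}. That the dimension is its own H\"older exponent is a
result of Tiozzo \cite{tiozzo17}.

\begin{lemma}\label{lem:mono}
Let $1<\nu<\lambda\leq2$, $\bx\in E_\nu$ and $\bz\in E_\lambda$. Then
\[
\bx>\bz\qquad\text{and}\qquad
\lambda-\nu\leq C(\lambda)\,d(\bx,\bz)^{\log_2\lambda},
\]
where the function $C$ is continuous on each interval
$(\lambda_{k+1},\lambda_k]$. In particular the intervals $P_\lambda$ are
pairwise disjoint and move to the left as $\lambda$ increases.
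\end{lemma}

\begin{proof}
Assume first that $\lambda>\sqrt2$, and put $\kappa=1-1/(\lambda^2-1)>0$. Let
$(p_j)$ be the $\nu$-orbit of $\bx$ and $(q_j)$ the $\lambda$-orbit of $\bz$.
Suppose that $\bx$ and $\bz$ agree in the first $n\geq2$ places. For
$1\leq j\leq n$ we have
$p_j-q_j=\lambda(p_{j-1}-q_{j-1})-(\lambda-\nu)p_{j-1}$, and so
\[
p_n-q_n=-(\lambda-\nu)\lambda^{n-1}\sum_{j=0}^{n-1}p_j\lambda^{-j}.
\]
Group the terms of the sum in consecutive pairs, and put
$A=1+(\nu-1)/\lambda\geq1$. The first pair is $p_0+p_1/\lambda=-A$. For every
$j$, the rule \eqref{eq:rule} gives
\[
|p_j+p_{j+1}/\lambda|=\big|(1+\nu/\lambda)|p_j|-1/\lambda\big|\leq A,
\]
and for an unpaired last term we have $|p_j|\leq A$ as well. The sum is
therefore at most $-A+A(\lambda^{-2}+\lambda^{-4}+\cdots)=-A\kappa$. Thus
\[
2\geq p_n-q_n\geq\kappa(\lambda-\nu)\lambda^{n-1}>0 .
\]
This cannot hold for all $n$, so $\bx$ and $\bz$ first differ at some place
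$n+1$. Here $n\geq2$, as both begin with $00$. Now $p_n>q_n$ and
\eqref{eq:rule} give $\bx>\bz$. Moreover
$\lambda-\nu\leq(8/\kappa)\lambda^{-(n+1)}$, which is the estimate with
$C(\lambda)=8/\kappa$.

If $\lambda\in(\lambda_{k+1},\lambda_k]$ with $k\geq1$, we use induction on
$k$. By Lemma~\ref{lem:doubling}, $\bx=R(\bx_1)$ and $\bz=R(\bz_1)$ with
$\bx_1\in E_{\nu^2}$ and $\bz_1\in E_{\lambda^2}$. Then $\bx_1>\bz_1$ gives
$\bx>\bz$, and
\[
\lambda-\nu\leq\lambda^2-\nu^2
\leq C(\lambda^2)\,d(\bx_1,\bz_1)^{2\log_2\lambda}
=C(\lambda^2)\,d(\bx,\bz)^{\log_2\lambda}.\qedhere
\]
\end{proof}

\section{Minimal Sequences}

We recall the notions in which Nilsson's result is phrased. The words $\bu_k1$
are the words $f^k(1)$ of \cite{nilsson}, so the $\be_k$ are the same as
there. Unlike Nilsson we do not exclude $0^\infty$.

\begin{definition}
For $i\geq1$, a sequence $\bc$ is an $e_i$-sequence if
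$\be_{i-1}\leq\bc<\be_i$. For such a sequence put
$g_n(\bc)=c_1\ldots c_{n-1}1$ and
\[
m_{\bc}=\inf\{n\geq2^i:\bc\in J(g_n(\bc))\}.
\]
If $m_{\bc}<\infty$, let $I(\bc)=J(g_{m_{\bc}}(\bc))$. If $m_{\bc}=\infty$,
let $I(\bc)=\{\bc\}$ and call $\bc$ an infinite $e_i$-minimal sequence. The
set of these, for all $i$, is denoted by $\IM$. A word $\bs$ ending with $1$
is $e_i$-minimal if $\bc=\bs0^\infty$ is an $e_i$-sequence with
$m_{\bc}=|\bs|$.
\end{definition}

\begin{lemma}\label{lem:minimal}
Let $\lambda\in(\lambda_i,\lambda_{i-1}]$ and $\bc\in P_\lambda$. Then $\bc$
is an $e_i$-sequence, $m_{\bc}=m(\lambda)$ and $I(\bc)=P_\lambda$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:ek} and Lemma~\ref{lem:mono}. By
Lemma~\ref{lem:doubling},
$m(\lambda)=2^{i-1}m(\lambda^{2^{i-1}})\geq2^i$. If $m(\lambda)$ is finite,
then \eqref{eq:PJ} gives $g_{m(\lambda)}(\bc)=\bs_\lambda$ and
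$\bc\in J(\bs_\lambda)=P_\lambda$. So it suffices to show that $J(\bs)$ is
disjoint from $P_\lambda$ for every word $\bs=\bu1$ of length $n$ with
$2^i\leq n<m(\lambda)$.

Suppose that the two intervals meet. All sequences in $P_\lambda$ have the
same $n$-th digit, whereas the endpoints of $J(\bs)$ do not. Hence $J(\bs)$ is
not contained in $P_\lambda$, and so it contains an endpoint
$\bx\in E_\lambda$ of $P_\lambda$. Put $\bv=1\bu$. By \eqref{eq:J}, $\bx$
begins with $\bu$ and
\[
(\bv^\infty)^*\leq\sigma^{n-1}\bx\leq\bv^\infty .
\]
The point $p=\pi_\lambda(\sigma^{n-1}\bx)$ is not $0$, because
$n<m(\lambda)$. One of $\sigma^{n-1}\bx$ and $(\sigma^{n-1}\bx)^*$ is
therefore an itinerary $\bb\leq\bv^\infty$ of the positive number $|p|$.

The sequence $\bb$ begins with $1$, and $\sigma\bb$ is an itinerary of
$\lambda|p|-1>-1$. By Lemma~\ref{lem:order} we get
$\bx<\sigma\bb\leq\bs^\infty$. Thus $\sigma\bb$ begins with $\bu$, that is,
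$\bb$ begins with $\bv$. Applying \eqref{eq:expand} to $\sigma\bb$ and $\bx$,
and using $\lambda^n\geq\lambda^{2^i}>2$, we find
\[
\pi_\lambda(\sigma^n\bb)=p+\lambda^n|p|>|p|=\pi_\lambda(\bb).
\]
So $\sigma^n\bb>\bb$ by Lemma~\ref{lem:order}. Putting $\bv$ in front of both
sides repeatedly gives $\bb>\bv\bb>\bv\bv\bb>\cdots$. Hence $\bb>\bv^\infty$,
a contradiction.
\end{proof}

\section{Results and Proofs}\label{sec:results}

\begin{theorem}\label{thm:level}
Let $1<\lambda\leq2$. Then $\phi(\bc)=\log_2\lambda$ if and only if
$\bc\in P_\lambda$.
\end{theorem}

\begin{proof}
Let $\phi(\bc)=\log_2\lambda$. By Lemma~\ref{lem:bounds} we have
$\bc\leq\bbe_\nu$ for all $\nu<\lambda$. Let $\nu$ increase to $\lambda$ along
a sequence for which $\bbe_\nu$ converges. The limit lies in $E_\lambda$ by
\eqref{eq:closed}, so $\bc\leq\bbe_\lambda$. Likewise $\bc>\bal_\nu$ for all
$\nu\in(\lambda,2]$, which gives $\bc\geq\bal_\lambda$ if $\lambda<2$. For
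$\lambda=2$ this last inequality is trivial.

Conversely, let $\bc\in P_\lambda$. Lemmas~\ref{lem:mono} and~\ref{lem:bounds}
give $\phi(\bc)\geq\log_2\nu>0$ for $1<\nu<\lambda$. By the first part, $\bc$
lies in the interval $P_\rho$ with $\rho=2^{\phi(\bc)}\in(1,2]$. As the
intervals are disjoint, $\rho=\lambda$.
\end{proof}

\begin{theorem}\label{thm:cont}
The function $\phi$ is continuous on $[0,1]$, and $\phi(c)=0$ if and only if
$c\geq1-2\tau$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:level} and \eqref{eq:ek}, $\phi$ takes the value $2^{-k}$
at $\be_k$ and nowhere else. Since $\phi$ is non-increasing, $\phi(\bc)>0$ if
and only if $\bc\leq\be_k$ for some $k$, that is, if and only if $\bc<\bd$.
Together with Theorem~\ref{thm:level} this shows that $\phi$ takes every value
in $[0,1]$. A monotone function on an interval whose range is an interval is
continuous.
\end{proof}

\begin{theorem}\label{thm:plateaus}
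For every $e_i$-sequence $\bc$, the interval $I(\bc)$ is the set of all
sequences at which $\phi$ takes the value $\phi(\bc)$. The maximal
non-degenerate intervals on which $\phi$ is constant and positive are exactly
the intervals $[e(\bs),\bs^\infty]$, where $\bs$ is an $e_i$-minimal word for
some $i\geq1$. The sequences below $\bd$ that lie in none of them form the set
$\IM$.
\end{theorem}

\begin{proof}
By Theorems~\ref{thm:level} and~\ref{thm:cont}, the $P_\lambda$ are level sets
of $\phi$ and partition $[0^\infty,\bd)$. So Lemma~\ref{lem:minimal} applies
to every $e_i$-sequence. It gives the first claim, and also
\begin{equation}\label{eq:IM}
\IM=\{\bal_\lambda:m(\lambda)=\infty\}.
\end{equation}
The remaining level sets are the intervals $J(\bs_\lambda)$ with
$m(\lambda)<\infty$. These are non-degenerate also as real intervals, since
$\bs_\lambda^\infty$ is not eventually constant.

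It remains to see that the $\bs_\lambda$ are the minimal words. We have
$\bs_\lambda0^\infty\in J(\bs_\lambda)=P_\lambda$, so $\bs_\lambda$ is minimal
by Lemma~\ref{lem:minimal}. Conversely, let $\bs$ be minimal and
$\bs0^\infty\in P_\lambda$. The same lemma gives $|\bs|=m(\lambda)$, and hence
$\bs=\bs_\lambda$.
\end{proof}

To state the self-similarity as in \cite{nilsson}, consider infinite
concatenations of the four blocks $\bu_k0$, $\bu_k1$, $\bu_k^*0$, $\bu_k^*1$.
Let $\mathcal{A}_k$ consist of those in which a block ending with $1$ is
followed by one beginning with $\bu_k$, and a block ending with $0$ by one
beginning with $\bu_k^*$. Let $\mu_k:\mathcal{A}_k\to\Sigma$ record the last
digit of each block.

\begin{theorem}\label{thm:similar}
For every sequence $\bc$ we have $\phi(R\bc)=\frac12\phi(\bc)$. In particular,
if $\bc\in\mathcal{A}_k$ is an $e_{k+1}$-sequence, then
$\phi(\bc)=2^{-k}\phi(\mu_k(\bc))$.
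\end{theorem}

\begin{proof}
Since $R$ is increasing, Lemma~\ref{lem:doubling} gives
$R(P_\lambda)\subset P_{\sqrt\lambda}$. This proves the formula for $\bc<\bd$.
If $\bc\geq\bd$, then $R\bc\geq R\bd=\bd$ and both sides vanish. An
$e_{k+1}$-sequence $\bc$ begins with $\bu_k$, as $\be_k$ and $\be_{k+1}$ do.
If it lies in $\mathcal{A}_k$, then $\bc=R^k(\mu_k(\bc))$ by \eqref{eq:Rk}.
\end{proof}

\begin{remark}
Nilsson also allows $\bc$ to be a finite concatenation of blocks, with words
padded by zeros. This reduces to the case above. Let $k\geq1$. As
$\bc0^\infty\geq\be_k$, the word $\mu_k(\bc)$ contains a $1$, so it equals
$\bs0^j$ with $\bs$ ending with $1$. If $\br$ consists of the first $|\bs|$
blocks of $\bc$, then
\[
\br0^\infty\leq\bc0^\infty\leq R^k(\bs0^\infty)\leq R^k(\bs^\infty)=\br^\infty .
\]
The sets $F(\br0^\infty)$ and $F(\br^\infty)$ coincide, since each consists of
the sequences whose subwords of length $|\br|$ all lie between $\br$ and
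$\br^*$. Hence
$\phi(\bc0^\infty)=\phi(R^k(\bs0^\infty))=2^{-k}\phi(\bs0^\infty)$.
\end{remark}

We turn to the exceptional parameters. Let $G=\{\bx:\bx\in F(\bx)\}$, the
image under $*$ of the set $\Gamma$ of Allouche and Cosnard. By \eqref{eq:IM}
and Lemma~\ref{lem:order} we have $\IM\subset G$.

\begin{theorem}\label{thm:bif}
For every sequence $\bc$,
\[
\dim_H\big(\IM\cap[\bc,1^\infty]\big)=\dim_H\big(G\cap[\bc,1^\infty]\big)
=\phi(\bc).
\]
\end{theorem}

\begin{proof}
If $\bx\in G$ and $\bx\geq\bc$, then $\bx\in F(\bx)\subset F(\bc)$. This gives
the upper bounds. For the lower bound we may assume that
$\phi(\bc)=\log_2\lambda$ with $\lambda\in(\lambda_{k+1},\lambda_k]$. Fix
$\rho\in(\lambda_{k+1},\lambda)$ and let
\[
B=\{\bal_\nu:\rho\leq\nu<\lambda,\ m(\nu)=\infty\}.
\]
By Lemma~\ref{lem:mono}, $B$ is contained in $\IM\cap[\bc,1^\infty]$, and the
map $\bal_\nu\mapsto\nu$ is H\"older on $B$ with exponent $\log_2\rho$. Its
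image is $[\rho,\lambda)$ minus a countable set, because a slope $\nu$ with
$m(\nu)<\infty$ is determined by the word $\bs_\nu$.
Proposition~\ref{prop:holder} gives $\dim_HB\geq\log_2\rho$. Now let $\rho$
tend to $\lambda$.
\end{proof}

The same formula holds for the shift-bounded sequences of \cite{nilsson},
those with $\bx<\sigma^n\bx<\bx^*$ for all $n\geq1$. Indeed, they lie in $G$.
They also include $\IM\setminus\{0^\infty\}$, by Lemma~\ref{lem:order}, since
for $\lambda<2$ and $m(\lambda)=\infty$ the orbit of $-1$ has $|p_n|<1$ for
$n\geq1$.

\begin{corollary}
The set $\IM$ has Hausdorff dimension $1$ and Lebesgue measure $0$. In
particular $\phi$ is locally constant, and has derivative zero, almost
everywhere.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:bif}. We have $\phi(0)=1$, while $\phi(c)<1$ for $c>0$
because $P_2=\{0^\infty\}$. The last claim follows from
Theorems~\ref{thm:cont} and~\ref{thm:plateaus}.
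\end{proof}

\section{Numerics}

By Theorem~\ref{thm:level}, $\phi(\bc)\geq\log_2\lambda$ if and only if
$\bc\leq\bbe_\lambda$. So $\phi$ can be computed by bisection in $\lambda$,
following a single orbit at each step. On the interval of a minimal word
$\bs=s_1\ldots s_m$, the condition $p_{m-1}=0$ reads
\[
\lambda^{m-1}+\sum_{j=1}^{m-1}(2s_j-1)\lambda^{m-1-j}=0 .
\]
Some values are listed below. The last row is obtained from the third by
period doubling.
\[
\begin{array}{lccc}
\bs & J(\bs) & \lambda & \phi\\[0.5ex]\hline
0001   & [7/120,\ 1/15]     & 1.8393 & 0.8791\\
00011  & [45/496,\ 3/31]    & 1.7221 & 0.7842\\
001    & [3/28,\ 1/7]       & 1.6180 & 0.6942\\
00101  & [75/496,\ 5/31]    & 1.5129 & 0.5973\\
001011 & [341/2016,\ 11/63] & 1.2720 & 0.3471
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{ab} R. Alcaraz Barrera, Topological and ergodic properties of
symmetric sub-shifts, \emph{Discrete Contin. Dyn. Syst.} 34 (2014),
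4459--4486.

\bibitem{abk} R. Alcaraz Barrera, S. Baker and D. Kong, Entropy, topological
transitivity, and dimensional properties of unique $q$-expansions,
\emph{Trans. Amer. Math. Soc.} 371 (2019), 3209--3258.

\bibitem{allaart} P. C. Allaart, An algebraic approach to entropy plateaus in
non-integer base expansions, arXiv:1812.09446.

\bibitem{ak} P. Allaart and D. Kong, On the continuity of the Hausdorff
dimension of the univoque set, arXiv:1804.02879.

\bibitem{ac} J.-P. Allouche and M. Cosnard, It\'erations de fonctions
unimodales et suites engendr\'ees par automates, \emph{C. R. Acad. Sci. Paris
S\'er. I} 296 (1983), 159--162.

\bibitem{bsv} M. Barnsley, W. Steiner and A. Vince, Critical itineraries of
maps with constant slope and one discontinuity, \emph{Math. Proc. Cambridge
Philos. Soc.} 157 (2014), 547--565.

\bibitem{bm} K. Brucks and M. Misiurewicz, The trajectory of the turning point
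is dense for almost all tent maps, \emph{Ergodic Theory Dynam. Systems} 16
(1996), 1173--1183.

\bibitem{dm} N. Dobbs and N. Mihalache, Diabolical entropy, arXiv:1610.02563.

\bibitem{douady} A. Douady, Topological entropy of unimodal maps: monotonicity
for quadratic polynomials, in \emph{Real and Complex Dynamical Systems},
Kluwer, 1995, 65--87.

\bibitem{falconer} K. Falconer, \emph{Fractal Geometry: Mathematical
Foundations and Applications}, 2nd ed., Wiley, 2003.

\bibitem{gh} P. Glendinning and T. Hall, Zeros of the kneading invariant and
topological entropy for Lorenz maps, \emph{Nonlinearity} 9 (1996), 999--1014.

\bibitem{kkll} C. Kalle, D. Kong, W. Li and F. L\"u, On the bifurcation set of
unique expansions, arXiv:1612.07982.

\bibitem{lm} R. Labarca and C. G. Moreira, Essential dynamics for Lorenz maps
on the real line and the lexicographical world, \emph{Ann. Inst. H. Poincar\'e
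Anal. Non Lin\'eaire} 23 (2006), 683--694.

\bibitem{lsz} J. Lu, W. Steiner and Y. Zou, Hausdorff dimension of double base
expansions and binary shifts with a hole, arXiv:2509.04227.

\bibitem{mt} J. Milnor and W. Thurston, On iterated maps of the interval, in
\emph{Dynamical Systems}, Lecture Notes in Math. 1342, Springer, 1988,
465--563.

\bibitem{nilsson} J. Nilsson, The fine structure of dyadically badly
approximable numbers, arXiv:1002.4614.

\bibitem{parry66} W. Parry, Symbolic dynamics and transformations of the unit
interval, \emph{Trans. Amer. Math. Soc.} 122 (1966), 368--378.

\bibitem{parry79} W. Parry, The Lorenz attractor and a related population
model, in \emph{Ergodic Theory}, Lecture Notes in Math. 729, Springer, 1979,
169--187.

\bibitem{sl} Y. Sun and B. Li, Two bifurcation sets of expansive Lorenz maps
with a hole at the critical point, arXiv:2404.04008.

\bibitem{tiozzo15} G. Tiozzo, Topological entropy of quadratic polynomials and
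dimension of sections of the Mandelbrot set, \emph{Adv. Math.} 273 (2015),
651--715.

\bibitem{tiozzo17} G. Tiozzo, The local H\"older exponent for the entropy of
real unimodal maps, arXiv:1707.01575.

\end{thebibliography}
\end{document}
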